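\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\braid}[1]{\mathsf{Br}(#1)}
\newcommand{\Lev}[1]{\mathsf{Lev}(#1)}
\newcommand{\Exc}[1]{\mathsf{Exc}(#1)}
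\newcommand{\too}{\longrightarrow}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Exceptional sequences of complexes]
      {Exceptional Sequences and Spherical Complexes \\
       for the Auslander Algebra of $\kk[x]/(x^t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exceptional objects, spherical objects, exceptional sequences, semiorthogonal decompositions and bounded t-structures in the bounded derived category of the Auslander algebra of $\kk[x]/(x^t)$. In particular, the braid group on $t$ strands acts simply transitively on full exceptional sequences up to shifts, both by spherical twists and by mutations. The algebra is silting-discrete, and its stability manifold is the universal cover of the configuration space of $t$ points in the plane.
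\end{abstract}

\subjclass[2020]{16E35, 16G20, 18G80}
\keywords{Auslander algebra, exceptional sequence, braid group, semiorthogonal decomposition, silting object}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Let $\cA_t$ be the Auslander algebra of $\kk[x]/(x^t)$, and let $\cD=\Db(\cA_t)$ be its bounded derived category. The same category arises from a chain of $(-2)$-curves of length $t-1$ on a rational surface \cite{HP-chains}. The braid group $\braid{t}$ acts on it through the twists $\TTT_1,\ldots,\TTT_{t-1}$ along the spherical simple modules.

Hille and Ploog \cite{HP} found all exceptional modules, all $2$-spherical modules and all full exceptional sequences of modules; there are $2^t-1$, $2^t-1-t$ and $t!$ of these. We pass from modules to arbitrary complexes, and from full exceptional sequences to arbitrary semiorthogonal decompositions. The following table summarises the classifications of Sections~\ref{sec:hearts} to \ref{sec:sod}.

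\begin{theorem*}
For $t\geq2$, the braid group action on $\cD$ induces these bijections:

\smallskip\noindent
{\small
\begin{tabular}{@{\hspace{0.5em}}ll}
 $\braid{t}/\braid{t-1}$ & exceptional objects, up to shift; \\
 conjugates of $\TTT_1$ in $\braid{t}$ & $2$-spherical objects, up to shift; \\
 $\braid{t}$ & full exceptional sequences, up to shifts; \\
 $\braid{t}/\braid{t-\ell}$ & exceptional sequences of length $\ell$, up to shifts; \\
 $\coprod\braid{t}/(\braid{t_1}\times\cdots\times\braid{t_m})$ & semiorthogonal decompositions; \\
 $\braid{t}\times\{n\in\IZ^t\mid n_1\geq\cdots\geq n_t\}$ & bounded t-structures, or basic silting objects.
\end{tabular}}

\smallskip\noindent
Here $1\leq\ell\leq t$, and the union is over all compositions $t=t_1+\cdots+t_m$.
\end{theorem*}

Under the third bijection, spherical twists become left multiplications and mutations become right multiplications; see Theorem~\ref{thm:actions}. So mutations and shifts act transitively on the full exceptional sequences of $\cD$. Bondal and Polishchuk conjectured such transitivity in general \cite{BP}, but it fails for some gentle algebras \cite{CHS}. We also prove that every non-zero admissible subcategory of $\cD$ is equivalent to some $\Db(\cA_s)$, that the spherelike objects form two orbits under twists and shifts, and that the stability manifold is the universal cover of the space of $t$-element subsets of $\IC$. See Theorems~\ref{thm:sod}, \ref{thm:objects} and \ref{thm:stab}.

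Everything rests on an explicit family of hearts $\cH_n$, indexed by weakly decreasing integer vectors. Up to the braid group, this family is closed under tilting (Proposition~\ref{prop:simple-tilts}). The terms of any exceptional sequence, once shifted far apart, turn out to be simple objects in a braid translate of one of these hearts.

Let us compare with earlier work. Classical tilting, $\tau$-tilting and tilting modules over $\cA_t$ are classified in \cite{BHRR}, \cite{IZ} and \cite{Geuenich}. Exceptional sequences of modules are related to tilting modules in \cite[\S9]{Geuenich}, and to $\tau$-exceptional sequences in \cite{Kaipel}. On the derived level, Sauter \cite{Sauter} parametrised the tilting complexes by $\braid{t}\times\IZ$. These are the silting objects with constant $n$ in our table. For $t=2$ the algebra is derived-discrete, and its silting objects and stability conditions are covered by \cite{Woolf} and \cite{BPP}.

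That the $2$-spherical objects form one orbit is a statement about the $2$-Calabi--Yau subcategory generated by the spherical simples. It is essentially known, see \cite{IU}, \cite{BDL} and \cite{HW}, and comes out of our proof at no extra cost. Stability conditions on that subcategory go back to Thomas \cite{Thomas}. The interplay of twists and mutations was studied for the Hirzebruch surface $\Sigma_2$ in \cite{IOU}.

We borrow two ideas. The shrinking of cohomological amplitude in Subsection~\ref{sub:all-hearts} is due to Hara and Wemyss \cite{HW}. The dimension count in Lemma~\ref{lem:projections} is modelled on Pirozhkov's work on del Pezzo surfaces \cite{Pirozhkov}. Finally, the preprint \cite{Krishna} states that admissible subcategories supported on the exceptional locus of a birational morphism of surfaces are generated by exceptional sequences. Since $\cD$ also arises from a chain of blow-ups, this overlaps with the corresponding assertion in Theorem~\ref{thm:sod}. Our proof is independent of it.

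\subsubsection*{Conventions}
The field $\kk$ is algebraically closed, of any characteristic. We assume $t\geq2$, except that the trivial case $\cA_1=\kk$ occurs in inductions. As in \cite{HP}, we use left modules, read paths from right to left, and write $S(i)$, $P(i)$, $I(i)$ for the simple, projective and injective modules at the vertex $i$. The component of a module or complex $M$ at $i$ is $M_i$.

We put $\Hom^i(M,N)\coloneqq\Hom(M,N[i])$ and $\Hom^\bullet\coloneqq\bigoplus_i\Hom^i[-i]$. Subcategories are strictly full, and $\langle\ldots\rangle$ is the triangulated subcategory generated. A \emph{heart} is the heart of a bounded t-structure on $\cD$. For $s\leq t$, the subgroup $\braid{s}\subseteq\braid{t}$ is generated by $\TTT_1,\ldots,\TTT_{s-1}$. The general results that we quote on twists, tilts and silting objects are stated in Appendix~\ref{app}.

\section{Basic properties of $\Db(\cA_t)$}

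\subsection{The algebra $\cA_t$ and its central element}
The algebra $\cA_t$ is the endomorphism algebra of the $\kk[x]$-module $\bigoplus_{i=1}^t\kk[x]/(x^i)$. It is given by the quiver
\[ \begin{tikzcd}
  1 \ar[r, shift left, "\alpha"] &
  2 \ar[r, shift left, "\alpha"] \ar[l, shift left, "\beta"] &
  \cdots \ar[r, shift left, "\alpha"] \ar[l, shift left, "\beta"] &
  t \ar[l, shift left, "\beta"]
\end{tikzcd} \]
with the relation $\alpha\beta=\beta\alpha$ at each of the vertices $1,\ldots,t-1$. At the vertex $1$, this reads $\beta\alpha=0$. The paths $\alpha^u\beta^v$ form a basis. Hence $\beta$ and $\alpha$ induce injections and surjections
\[ 0=P(0)\subset P(1)\subset\cdots\subset P(t), \qquad
   I(t)\twoheadrightarrow\cdots\twoheadrightarrow I(1)\twoheadrightarrow I(0)=0 . \]
The module $P\coloneqq P(t)\cong I(t)$ is the only indecomposable projective-injective module. The global dimension is $2$, so $\cD$ has a Serre functor $\SSS$, with $\SSS P(i)=I(i)$.

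The sum $x$ of all the loops $\alpha\beta$ is central and nilpotent. Thus $\cD$ is a $\kk[x]$-linear category. For $M\in\cD$, the component $M_t$ is a complex of $\kk[x]$-modules, and there are $\kk[x]$-linear isomorphisms
\begin{equation} \label{eq:P}
 \Hom^\bullet(P,M)\cong H^\bullet(M_t), \qquad \Hom^\bullet(M,P)\cong H^\bullet(M_t)^* .
\end{equation}
We always regard $M_t$ as an object of $\Db(\kk[x])$. As $\kk[x]$ is hereditary, $M_t$ is a direct sum of shifted \emph{Jordan blocks} $\kk[x]/(x^a)$. For these,
\begin{equation} \label{eq:jordan}
 \dim\Hom^\bullet_{\kk[x]}\big(\kk[x]/(x^a),\kk[x]/(x^{a'})\big)=2\min(a,a') .
\end{equation}

\subsection{A duality for Hom complexes}
The next result shows that $\cD$ is $2$-Calabi--Yau up to an error term at the vertex $t$. It refines the inequality of \cite[\S1.5]{HP}, and the complex $\cC$ in its proof is the one used there.

\begin{proposition} \label{prop:duality}
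For $M,N\in\cD$, there is a natural long exact sequence
\begin{multline*}
 \cdots\too\Hom^{2-i}(N,M)^*\too\Hom^i(M,N)\too\Hom^i_{\kk[x]}(M_t,N_t) \\
 \too\Hom^{1-i}(N,M)^*\too\cdots
\end{multline*}
\end{proposition}

\begin{proof}
First let $M$ and $N$ be modules. The vertices, arrows and relations give the standard functorial exact sequence
\[ \bigoplus_{i<t}P(i)\otimes M_i\too\bigoplus_{i\to j}P(j)\otimes M_i\too\bigoplus_{i\leq t}P(i)\otimes M_i\too M\too0 . \]
Its first map is injective. For $M=S(i)$ with $i<t$, one component is the inclusion $P(i)\subset P(i+1)$, up to sign, and the general case follows by induction on the length of $M$. So we have a functorial projective resolution. Put
\begin{gather*}
 U'\coloneqq\bigoplus_{i<t}\Hom(M_i,N_i), \qquad U''\coloneqq\Hom(M_t,N_t), \qquad U\coloneqq U'\oplus U'', \\
 W\coloneqq\bigoplus_{i<t}\Hom(M_i,N_{i+1})\oplus\bigoplus_{i<t}\Hom(M_{i+1},N_i) .
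\end{gather*}
Let $\pi',\pi''$ be the two projections of $U$. Define $d^0\colon U\to W$ and $d^1\colon W\to U$ by
\[ d^0(f)=(\alpha f-f\alpha,\ \beta f-f\beta), \qquad d^1(g,h)=g\beta+\alpha h-h\alpha-\beta g . \]
Then $d^1d^0(f)$ is the commutator of $\alpha\beta-\beta\alpha$ with $f$, which is $xf_t-f_tx\in U''$. We obtain three complexes, all starting in degree $0$:
\begin{gather*}
 \cC(M,N)=[U\xrightarrow{d^0}W\xrightarrow{\pi'd^1}U'], \qquad
 \cC'(M,N)=[U'\xrightarrow{d^0}W\xrightarrow{d^1}U], \\
 \cK(M,N)=[U''\xrightarrow{[x,-]}U''] .
\end{gather*}
The first is $\Hom(-,N)$ applied to the above resolution. The last is $\Hom_{\kk[x]}(-,N_t)$ applied to the resolution $\kk[x]\otimes M_t\to\kk[x]\otimes M_t$ of $M_t$.

The maps $\pi''$ and $\pi''d^1$ form a chain map $\cC(M,N)\to\cK(M,N)$. Its cocone $[U\to W\oplus U''\to U'\oplus U'']$ contains $\cC'(M,N)$ as a subcomplex, and the quotient is the acyclic complex $[U''\xrightarrow{1}U'']$.

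Now pair the spaces $U$ and $W$ for $(M,N)$ with those for $(N,M)$, by $\tr(ff')$ and by $\tr(gh'-hg')$, respectively. These pairings are perfect, and cyclicity of the trace gives
\[ \langle d^1(g,h),f'\rangle=\langle(g,h),d^0f'\rangle, \qquad
   \langle d^0f,(g',h')\rangle=-\langle f,d^1(g',h')\rangle . \]
Hence $\cC'(M,N)\cong\cC(N,M)^*[-2]$.

All these constructions are additive and natural in $M$ and $N$. They extend to bounded complexes by taking total complexes. The sequence in the statement is the cohomology sequence of the resulting triangle $\cC'\to\cC\to\cK$.
\end{proof}

\begin{corollary} \label{cor:CY}
If $M_t\cong0$, then $\Hom^i(M,N)\cong\Hom^{2-i}(N,M)^*$ naturally in $N$, and so $\SSS M\cong M[2]$. \qed
\end{corollary}

\subsection{The modules $E^i$ and their twists}
Let $E^i$ be the kernel of $I(i)\twoheadrightarrow I(i-1)$. It has the space $\kk$ at the vertices $i,\ldots,t$, joined by $\beta=1$, and $\alpha$ acts as zero. This is the module $\nabla(t+1-i)$ of \cite{HP}. We have $E^t=S(t)$, and there are non-split exact sequences
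\begin{equation} \label{eq:ses}
 0\too S(i)\too E^i\too E^{i+1}\too0 \qquad (i<t).
\end{equation}
So the $E^i$ generate $\cD$, their classes $\eps_i$ form a basis of $K_0(\cD)$, and $[S(i)]=\eps_i-\eps_{i+1}$ for $i<t$.

\begin{lemma} \label{lem:homs}
The non-zero Hom complexes among $E^1,\ldots,E^t,S(1),\ldots,S(t-1)$ are exactly the following, where $i<j$ in the first line:
\begin{align*}
 \Hom^\bullet(E^i,E^i)&=\kk, & \Hom^\bullet(E^i,E^j)&=\kk\oplus\kk[-1], \\
 \Hom^\bullet(S(i),E^i)&=\kk, & \Hom^\bullet(S(i),E^{i+1})&=\kk[-1], \\
 \Hom^\bullet(E^i,S(i))&=\kk[-2], & \Hom^\bullet(E^{i+1},S(i))&=\kk[-1], \\
 \Hom^\bullet(S(i),S(i))&=\kk\oplus\kk[-2], & \Hom^\bullet(S(i),S(i\pm1))&=\kk[-1].
\end{align*}
\end{lemma}

\begin{proof}
By the definition of $E^j$, the complex $\Hom^\bullet(M,E^j)$ is computed by the map $\alpha^*\colon M_j^*\to M_{j-1}^*$, for any module $M$. This gives the first two lines. The third follows from the second by Corollary~\ref{cor:CY}. The last is read off from $\cC(S(i),S(j))$, whose differentials vanish.
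\end{proof}

In particular, $\nabla\coloneqq(E^1,\ldots,E^t)$ is a full exceptional sequence, and $S(1),\ldots,S(t-1)$ is a chain of $2$-spherical objects. The twists $\TTT_i\coloneqq\TTT_{S(i)}$ generate a faithful action of $\braid{t}$, by Theorem~\ref{thm:ST}. For $1\leq q\leq r\leq t$, we put
\[ c_{q,r}\coloneqq\TTT_q^{-1}\TTT_{q+1}^{-1}\cdots\TTT_{r-1}^{-1}\in\braid{t}, \qquad c_{q,q}\coloneqq1 . \]

\begin{lemma} \label{lem:twists}
The braid group action has the following properties.
\begin{enumerate}
\item $\TTT_iE^i\cong E^{i+1}$, and $\TTT_iE^j\cong E^j$ for $j\neq i,i+1$. On $K_0(\cD)$, the twist $\TTT_i$ interchanges $\eps_i$ and $\eps_{i+1}$.
\item $(bM)_t\cong M_t$ for all $b\in\braid{t}$ and $M\in\cD$.
\item A braid that fixes each $E^i$ up to shift is trivial.
\item $c_{q,r}E^r\cong E^q$, and $c_{q,r}S(j)\cong S(j+1)$ for $q\leq j\leq r-2$. If $q<r$, then $c_{q,r}S(r-1)\cong\cone(E^q\twoheadrightarrow E^r)$.
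\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the triangle defining $\TTT_i$, Lemma~\ref{lem:homs} and \eqref{eq:ses}. The same triangle gives (2), as $S(i)_t=0$.

(3) By (2), the shifts are zero. The module $S(i)$ is the cocone of the map $E^i\to E^{i+1}$, which is unique up to scalar. So the braid fixes every $S(i)$, and Theorem~\ref{thm:ST} applies.

(4) The first formula follows from (1). Both $\TTT_jS(j+1)$ and $\TTT_{j+1}^{-1}S(j)$ are the non-split extension with submodule $S(j+1)$ and quotient $S(j)$. Hence $\TTT_j^{-1}\TTT_{j+1}^{-1}S(j)\cong S(j+1)$. The factors of $c_{q,r}$ to the right of these two fix $S(j)$, and those to the left fix $S(j+1)$. This proves the second formula. Finally,
\[ \TTT_{r-1}^{-1}S(r-1)\cong S(r-1)[1]\cong\cone(E^{r-1}\twoheadrightarrow E^r), \]
and $c_{q,r-1}$ sends $E^{r-1}$ to $E^q$ and fixes $E^r$. As $\Hom(E^q,E^r)=\kk$, the last formula follows.
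\end{proof}

\section{Bounded t-structures and silting objects} \label{sec:hearts}

\subsection{The hearts $\cH_n$}

\begin{definition}
A \emph{level vector} is a vector $n\in\IZ^t$ with $n_1\geq\cdots\geq n_t$. The set of these is $\Lev{t}$. A \emph{block} of $n$ is a maximal interval of indices on which $n$ is constant, and an index is \emph{final} if it is the largest in its block. We set
\[ L_n^i\coloneqq\begin{cases} E^i[n_i] & \text{if $i$ is final,} \\ S(i)[n_i] & \text{otherwise.} \end{cases} \]
\end{definition}

Thus $L^i_n$ is exceptional for final $i$, and $2$-spherical for all other $i$.

\begin{lemma} \label{lem:hearts}
The objects $L_n^1,\ldots,L_n^t$ are the simple objects of a heart $\cH_n$ of finite length, and $E^i[n_i]\in\cH_n$ for all $i$. For $i\neq j$ and $d\coloneqq n_i-n_j$, we have
\[ \Hom^\bullet(L^i_n,L^j_n)=\begin{cases}
  \kk[-1] & \text{if $i,j$ are neighbours in one block,} \\
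  \kk[-d]\oplus\kk[-d-1] & \text{if $i<j$ are both final,} \\
  0 & \text{otherwise.}
\end{cases} \]
\end{lemma}

\begin{proof}
The formula is read off from Lemma~\ref{lem:homs}; note that if $i$ is not final, then $i+1$ lies in the same block. In the second case $d\geq1$, so the $L^i_n$ form a semibrick. By \eqref{eq:ses}, $E^i[n_i]$ is an iterated extension of $L^i_n,\ldots,L^q_n$, where $q$ is the final index in the block of $i$. Hence the $L^i_n$ generate $\cD$, and Theorem~\ref{thm:KY}\,(1) applies.
\end{proof}

Note that $\cH_0$ is the module category, and that $\cH_n[1]=\cH_{n+(1,\ldots,1)}$. We put
\[ \fH\coloneqq\{b\cH_n\mid b\in\braid{t},\ n\in\Lev{t}\} . \]

\begin{lemma} \label{lem:distinct}
If $b\cH_n=b'\cH_{n'}$, then $b=b'$ and $n=n'$.
\end{lemma}

\begin{proof}
We can assume $b'=1$. Join two simples of $\cH_n$ by an edge if $\Hom^1$ between them is non-zero in both directions. The components of this graph are paths, one for each block. Each path has exactly one exceptional vertex $L=L^q_n$, which lies at an end and records the level through $L_t\cong\kk[n_q]$. All this is preserved by $b$. Hence $n=n'$ and $bL^i_n\cong L^i_n$ for all $i$.

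So $b$ fixes $E^i$ for final $i$, and $S(i)$ for all other $i$. The non-split extension \eqref{eq:ses} is unique up to scalar. By descending induction, $b$ fixes every $E^i$, and thus $b=1$ by Lemma~\ref{lem:twists}\,(3).
\end{proof}

\subsection{Tilting the hearts $\cH_n$}
We write $\mu_\cT\cH$ for the tilt of a heart $\cH$ at a torsion class $\cT$; see Subsection~\ref{app:tilts}. A simple object $L$ of a heart $\cH\in\fH$ has $\Hom^1(L,L)=0$. So the direct sums of copies of $L$ form a torsion class, and we call its tilt the \emph{simple tilt} $\mu_L\cH$.

\begin{proposition} \label{prop:simple-tilts}
Let $n\in\Lev{t}$ and $L=L^q_n$.
\begin{enumerate}
\item If $q$ is not final, then $\mu_L\cH_n=\TTT_q\cH_n$.
\item If $q$ is final, let $n'\in\Lev{t}$ arise from $n$ by lowering $n_q$ by one, and let $[q,r]$ be the block of $n'$ containing $q$. Then $\mu_L\cH_n=c_{q,r}\cH_{n'}$.
\end{enumerate}
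In particular, $\fH$ is closed under simple tilts.
\end{proposition}

\begin{proof}
The heart $\mu_L\cH_n$ contains $L[-1]$ and all $M\in\cH_n$ with $\Hom(L,M)=0$. In particular, it contains the objects of these three types:
\begin{enumerate}
\item[(a)] $L[-1]$;
\item[(b)] the simples $L^j_n$ with $j\neq q$;
\item[(c)] the non-split extensions $0\to L^j_n\to M\to L\to0$ with $j\neq q$.
\end{enumerate}
A heart contained in another heart is equal to it. So it suffices to check that every simple object of the right-hand side is of one of these types.

(1) We have $\TTT_qL\cong L[-1]$. For $j\neq q$, the complex $\Hom^\bullet(L,L^j_n)$ is $0$ or $\kk[-1]$. Accordingly, $\TTT_qL^j_n$ is of type (b) or (c).

(2) Put $a\coloneqq n_q$ and $c\coloneqq c_{q,r}$, so that $L=E^q[a]$. Lemma~\ref{lem:twists}\,(4) computes $cL^i_{n'}$ for $i\in[q,r]$:
\[ \begin{array}{l@{\qquad}l@{\qquad}l}
 i=r: & E^q[a-1]=L[-1] & \text{type (a),} \\[0.5ex]
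 q\leq i\leq r-2: & S(i+1)[a-1]=L^{i+1}_n & \text{type (b),} \\[0.5ex]
 q\leq i=r-1: & \cone(E^q\twoheadrightarrow E^r)[a-1] & \text{type (c), with $j=r$.}
\end{array} \]
Now let $i\notin[q,r]$. By Lemma~\ref{lem:hearts} for $n'$, the object $L^i_{n'}$ is orthogonal to $S(q),\ldots,S(r-1)$, hence fixed by $c$. It equals $L^i_n$, and is of type (b), unless $i=q-1$ and $n_{q-1}=a$. In that case it is $E^{q-1}[a]$, which by \eqref{eq:ses} is of type (c) with $j=q-1$.
\end{proof}

\begin{example}
For $t=3$, the simple objects of three of these hearts are
\[ \begin{array}{l@{\qquad}lll}
 \cH_{(0,0,0)}: & S(1), & S(2), & S(3); \\
 \cH_{(0,0,-1)}: & S(1), & E^2, & S(3)[-1]; \\
 \cH_{(0,-1,-1)}: & E^1, & S(2)[-1], & S(3)[-1].
\end{array} \]
Tilting the module category successively at $E^3=S(3)$, $E^2$ and $E^1$ produces $\cH_{(0,0,-1)}$, then $\TTT_2^{-1}\cH_{(0,-1,-1)}$, and then $\TTT_2^{-1}\TTT_1^{-1}\TTT_2^{-1}\cH_0[-1]$. Three tilts at spherical simples lead from there to $\cH_0[-1]$.
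\end{example}

\begin{proposition} \label{prop:all-tilts}
Every heart $\cH\in\fH$ has finitely many torsion classes. Each tilt of $\cH$ is reached by finitely many simple tilts, and hence belongs to $\fH$.
\end{proposition}

\begin{proof}
For $\cG\in\fH$, let $\theta_\cG\colon K_0(\cD)\to\IZ$ be the linear form with value $1$ on all simples of $\cG$. The classes of these simples form a basis. By Lemma~\ref{lem:twists}\,(1), they lie in the finite set $\{\pm\eps_i,\ \eps_i-\eps_j\}$. So only finitely many forms $\theta_\cG$ occur.

Let $(\cT,\cF)$ and $(\cT',\cF')$ be torsion pairs in $\cH$ whose tilts $\cG$ and $\cG'$ belong to $\fH$, and suppose $\cT\not\subseteq\cT'$. The $\cF'$-quotient $M$ of an object of $\cT\setminus\cT'$ is non-zero and lies in $\cT\cap\cF'$. Then $M[-1]\in\cG$ and $M\in\cG'$, so $\theta_\cG(M)<0<\theta_{\cG'}(M)$. Thus different tilts have different forms, and only finitely many tilts of $\cH$ belong to $\fH$.

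Now let $\cG$ be any tilt of $\cH$. Consider the hearts $\cH'$ that are reached from $\cH$ by simple tilts and satisfy $\cD^{\leq0}_{\cH}\subseteq\cD^{\leq0}_{\cH'}\subseteq\cD^{\leq0}_\cG$. They are tilts of $\cH$ and lie in $\fH$, so we can choose one with maximal aisle. As $\cD^{\leq0}_\cG\subseteq\cD^{\leq1}_{\cH}\subseteq\cD^{\leq1}_{\cH'}$, we have $\cG=\mu_\cT\cH'$ for a torsion class $\cT$ of $\cH'$. If $\cT\neq0$, then it contains a simple $L$, being closed under quotients. But then $\mu_L\cH'$ contradicts maximality. Hence $\cG=\cH'$.
\end{proof}

\subsection{Classification of hearts} \label{sub:all-hearts}
Given Proposition~\ref{prop:all-tilts}, we can run the argument of Hara and Wemyss \cite{HW}.

\begin{proposition} \label{prop:shrinking}
Let $\cM$ be a class of objects of $\cD$ with $\Hom^{<0}(M,N)=0$ for all $M,N\in\cM$, and with cohomology modules in a common finite range of degrees.
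\begin{enumerate}
\item $\cM$ is contained in a heart from $\fH$.
\item If $\cM$ is a semibrick, then it consists of simple objects of a heart from $\fH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\cH\in\fH$ and $u\leq v$ such that the $\cH$-cohomology of all objects of $\cM$ lies in the degrees $u,\ldots,v$, with $v-u$ as small as possible. Suppose $u<v$. For $M,N\in\cM$, we then have
\[ \Hom(H^v_\cH M,H^u_\cH N)=\Hom(M[v],N[u])=0 . \]
Let $(\cT,\cF)$ be the torsion pair in $\cH$ generated by all $H^v_\cH M$. Then $\cF$ contains all $H^u_\cH N$. So the cohomology of $\cM$ with respect to $\mu_\cT\cH\in\fH$ lies in the degrees $u,\ldots,v-1$, a contradiction. Hence $u=v$, and $\cM\subseteq\cH[-u]\in\fH$.

(2) Let $\cM\subseteq\cH\in\fH$, and let $(\cT,\cF)$ be the torsion pair generated by $\cM$. In the heart $\cG\coloneqq(\mu_\cT\cH)[1]\in\fH$, the class $\cT$ is torsion-free, hence closed under subobjects. Let $L$ be a simple subobject of $M\in\cM$ in $\cG$. Since $0\neq L\in\cT$, there is a non-zero map $M'\to L$ with $M'\in\cM$. The composition $M'\to L\hookrightarrow M$ is non-zero, hence an isomorphism. Thus $M=L$.
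\end{proof}

\begin{theorem} \label{thm:hearts}
The assignment $(b,n)\mapsto b\cH_n$ is a bijection from $\braid{t}\times\Lev{t}$ to the set of hearts of bounded t-structures on $\cD$.
\end{theorem}

\begin{proof}
It is injective by Lemma~\ref{lem:distinct}. Given a heart $\cG$, choose $h$ such that the $\cG$-cohomology of the module $\cA_t\oplus\cA_t^*$ lies in the degrees $-h,\ldots,h$. For $M\in\cG$, we have $H^i(M)=\Hom(\cA_t,M[i])$ and $H^i(M)^*=\Hom(M[i],\cA_t^*)$. So $H^i(M)=0$ for $|i|>h$. By Proposition~\ref{prop:shrinking}\,(1), $\cG$ is contained in a heart from $\fH$, and hence equal to it.
\end{proof}

\subsection{Silting objects}
For $n\in\Lev{t}$, let $p(i)$ be the smallest index in the block of $i$. We put
\[ Q^i_n\coloneqq\big(P(i)/P(p(i)-1)\big)[n_i], \qquad Q_n\coloneqq Q^1_n\oplus\cdots\oplus Q^t_n . \]

\begin{lemma} \label{lem:dual}
Up to isomorphism, $Q^i_n$ is the unique object $Q\in\cD$ such that $\Hom^\bullet(Q,L^j_n)=\delta_{ij}\kk$ for all $j$.
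\end{lemma}

\begin{proof}
Let $p=p(i)$. For a module $M$, the complex $\Hom^\bullet(P(i)/P(p-1),M)$ is computed by $\beta^{i-p+1}\colon M_i\to M_{p-1}$. If $j$ is not final, then $j\neq p-1$, and for $M=S(j)$ we get $\delta_{ij}\kk$. For $M=E^j$ we get $\kk$ if $p\leq j\leq i$, and $0$ otherwise. If $j$ is final, then $p\leq j\leq i$ means $j=i$. So $Q^i_n$ has the stated property.

Let $Q$ and $Q'$ both have this property, and work with the t-structure of $\cH_n$. Then $Q'\in\cD^{\leq0}$ and $\Hom^1(Q,\cD^{\leq0})=0$. The non-zero map $Q'\to L^i_n$ is surjective on $H^0$, so its cocone lies in $\cD^{\leq0}$. Hence the non-zero map $Q\to L^i_n$ lifts to $Q\to Q'$. The lift induces isomorphisms on all $\Hom^\bullet(-,L^j_n)$, so it is an isomorphism.
\end{proof}

\begin{corollary} \label{cor:silting}
The assignment $(b,n)\mapsto bQ_n$ is a bijection from $\braid{t}\times\Lev{t}$ to the set of isomorphism classes of basic silting objects. The algebra $\cA_t$ is silting-discrete.
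\end{corollary}

\begin{proof}
The bijection follows from Theorem~\ref{thm:hearts}, Lemma~\ref{lem:dual} and Theorem~\ref{thm:KY}\,(2). Every heart has finitely many tilts by Proposition~\ref{prop:all-tilts}, so the criterion of Theorem~\ref{thm:AM} is met.
\end{proof}

\begin{remark}
If $n$ has a block starting at some $p>1$, then the non-zero map $P(p)/P(p-1)\to P(1)$ gives a self-extension of $Q_n$ of degree $n_p-n_1<0$. So $bQ_n$ is tilting precisely when $n$ is constant, which recovers the parametrisation of \cite{Sauter}.
\end{remark}

\section{Exceptional and spherical objects} \label{sec:objects}

\noindent
An object $M\in\cD$ is \emph{exceptional} if $\Hom^\bullet(M,M)=\kk$, and \emph{$e$-spherelike} if $\Hom^\bullet(M,M)=\kk\oplus\kk[-e]$, where $e\in\IZ$. It is \emph{$e$-spherical} if, in addition, $\SSS M\cong M[e]$. We write $M\sim N$ if $M\cong bN[m]$ for some $b\in\braid{t}$ and $m\in\IZ$.

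\begin{theorem} \label{thm:objects}
Let $M\in\cD$.
\begin{enumerate}
\item $\End(M)=\kk$ and $\Hom^{<0}(M,M)=0$ if and only if $M\sim S(t)$ or $M\sim S(1)$.
\item $M$ is indecomposable and $\Hom^{>0}(M,M)=0$ if and only if $M\sim P(i)$ for some $i$. This $i$ is unique.
\item $M$ is exceptional if and only if $M\sim S(t)$.
\item $M$ is $e$-spherelike if and only if either $e=2$ and $M\sim S(1)$, or $e=0$ and $M\sim P(2)$. It is spherical in the first case. In the second case, it is spherical if and only if $t=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed modules have the stated self-extensions, so we prove the converses.

(1) By Proposition~\ref{prop:shrinking}\,(2), we have $M\cong bL^i_n$ for some $b$, $n$ and $i$. By Lemma~\ref{lem:twists}\,(4), we have $E^i\sim E^t=S(t)$ for all $i$, and $S(i)\sim S(1)$ for $i<t$.

(2) By Corollary~\ref{cor:silting} and Theorem~\ref{thm:AM}, $M$ is a summand of some $bQ_n$. So $M\sim P(r)/P(q)$ with $0\leq q<r$. We claim that, for $q\geq1$,
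\[ P(r)/P(q)\cong c_{q,r}\big(P(r-1)/P(q-1)\big) . \]
Choose $n$ such that $n_q=1$ and $[q+1,r]$ is a block of level $0$. Then $P(r)/P(q)=Q^r_n$. Let $n'$ be as in Proposition~\ref{prop:simple-tilts}\,(2). In the list of simples in the proof of that proposition, only $c_{q,r}L^{r-1}_{n'}$ involves $L^r_n$, and we read off $\Hom^\bullet(Q^r_n,c_{q,r}L^j_{n'})=\delta_{j,r-1}\kk$. Lemma~\ref{lem:dual} gives $Q^r_n\cong c_{q,r}Q^{r-1}_{n'}$, which is the claim. By induction, $M\sim P(r-q)$. The index is unique because $\dim\End(P(i))=i$.

(3) follows from (1).

(4) If $e>0$, then (1) applies. Let $e\leq0$. If $M$ were decomposable, it would be the sum of two mutually orthogonal exceptional objects. By Proposition~\ref{prop:shrinking}\,(2) these would be simples of one heart, contradicting Lemma~\ref{lem:hearts}. Hence (2) applies, and $M\sim P(2)$. Finally, $\SSS P(2)=I(2)$ is isomorphic to $P(2)$ exactly when $t=2$.
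\end{proof}

\begin{corollary}
The assignment $bS(1)\mapsto b\TTT_1b^{-1}$ is a bijection from the $2$-spherical objects up to shift to the conjugacy class of $\TTT_1$ in $\braid{t}$.
\end{corollary}

\begin{proof}
We must show that $M\coloneqq bS(1)$ is a shift of $S(1)$ if and only if $b$ commutes with $\TTT_1$. If $M$ is such a shift, then $b\TTT_1b^{-1}N\cong\TTT_MN\cong\TTT_1N$ for all $N\in\cD$, and Theorem~\ref{thm:ST} gives $b\TTT_1b^{-1}=\TTT_1$. Conversely, if $b$ commutes with $\TTT_1$, then $\TTT_1M\cong M[-1]$. So the second map in the triangle $\Hom^\bullet(S(1),M)\otimes S(1)\to M\to\TTT_1M$ vanishes, and $M$ is an indecomposable summand of the first term.
\end{proof}

\section{Group actions on exceptional sequences} \label{sec:sequences}

\noindent
An \emph{exceptional sequence} is a sequence $(F^1,\ldots,F^\ell)$ of exceptional objects with $\Hom^\bullet(F^j,F^i)=0$ for $i<j$. It is \emph{full} if it generates $\cD$. We identify sequences whose terms agree up to isomorphism and shift, and write $\Exc{t}$ for the resulting set of full exceptional sequences.

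\subsection{Transitivity of spherical twists}

\begin{theorem} \label{thm:sequences}
Every exceptional sequence in $\cD$ has length $\ell\leq t$ and is of the form $b(E^{t-\ell+1},\ldots,E^t)$ with $b\in\braid{t}$. In particular, it extends to a full exceptional sequence, and it is full if and only if $\ell=t$.
\end{theorem}

\begin{proof}
Let $(F^1,\ldots,F^\ell)$ be exceptional. All Hom complexes are bounded. So we can choose $m_1\gg\cdots\gg m_\ell$ such that $\Hom^\bullet(F^i[m_i],F^j[m_j])$ lives in positive degrees for all $i<j$. Then the $F^i[m_i]$ form a semibrick. By Proposition~\ref{prop:shrinking}\,(2), they are among the exceptional simples of a heart $b\cH_n$. Thus $F^i$ is a shift of $bE^{j_i}$ for some $j_i$. Since $\Hom^\bullet(E^j,E^{j'})\neq0$ for $j\leq j'$, we have $j_1<\cdots<j_\ell$.

It remains to move a subsequence of $\nabla$ to the end. If it contains $E^j$ with $j<t$, but not $E^{j+1}$, then $\TTT_j$ replaces $E^j$ by $E^{j+1}$ and fixes all other terms. Repeating this step leads to $(E^{t-\ell+1},\ldots,E^t)$.
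\end{proof}

\subsection{Mutations}
The \emph{right mutation} $\RR_i$ replaces the pair $(F^i,F^{i+1})$ in an exceptional sequence by $(F^{i+1},F')$, where $F'$ is the cocone of the canonical map $F^i\to\Hom^\bullet(F^i,F^{i+1})^*\otimes F^{i+1}$. It is a bijection of $\Exc{t}$, commutes with equivalences, and does not change the subcategory generated by the pair.

\begin{theorem} \label{thm:actions}
The map $\braid{t}\to\Exc{t}$, $b\mapsto b\nabla$ is bijective, and
\[ \TTT_i(b\nabla)=(\TTT_ib)\nabla, \qquad \RR_i(b\nabla)=(b\TTT_i)\nabla . \]
Hence both braid group actions on $\Exc{t}$, by spherical twists and by mutations, are simply transitive.
\end{theorem}

\begin{proof}
The map is surjective by Theorem~\ref{thm:sequences} and injective by Lemma~\ref{lem:twists}\,(3). The first formula is clear. By Lemma~\ref{lem:twists}\,(1), the sequences $\TTT_i\nabla$ and $\RR_i\nabla$ agree outside position $i+1$. A term of a full exceptional sequence is determined up to shift by the others: it generates the subcategory of objects left orthogonal to the earlier terms and right orthogonal to the later ones. So $\RR_i\nabla=\TTT_i\nabla$, and $\RR_i(b\nabla)=b(\RR_i\nabla)=b\TTT_i\nabla$.
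\end{proof}

\begin{remark}
By \cite[\S4.3]{HP}, the $t!$ full exceptional sequences of modules are the $b\nabla$ for which $b$ is the positive braid given by a reduced word of a permutation.
\end{remark}

\subsection{Stabilisers}
For an interval $J=[p,q]$, put $\cD_J\coloneqq\langle E^p,\ldots,E^q\rangle$. A composition $t=t_1+\cdots+t_m$ cuts $[1,t]$ into consecutive intervals $J_1,\ldots,J_m$. The subgroup $\braid{t_1}\times\cdots\times\braid{t_m}$ is generated by those $\TTT_i$ for which $i$ and $i+1$ lie in the same interval.

\begin{lemma} \label{lem:subcategory}
An exceptional sequence of length $s\geq1$ in $\cD$ generates a subcategory equivalent to $\Db(\cA_s)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sequences}, it is enough to treat $\cD_{[1,s]}=\langle I(1),\ldots,I(s)\rangle$. This is the image under $\SSS$ of $\langle P(1),\ldots,P(s)\rangle$, which is the category of perfect complexes over $\End_{\kk[x]}(\bigoplus_{i\leq s}\kk[x]/(x^i))=\cA_s$.
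\end{proof}

\begin{proposition} \label{prop:stabilisers}
A braid preserves each of $\cD_{J_1},\ldots,\cD_{J_m}$ if and only if it lies in $\braid{t_1}\times\cdots\times\braid{t_m}$.
\end{proposition}

\begin{proof}
A braid $b$ preserves these subcategories if and only if, for each $k$, the terms of $b\nabla$ indexed by $J_k$ form a full exceptional sequence of $\cD_{J_k}\simeq\Db(\cA_{t_k})$. By Theorem~\ref{thm:actions} for the algebras $\cA_{t_k}$, this means that $b\nabla$ arises from $\nabla$ by mutations and inverse mutations within the intervals. By the same theorem for $\cA_t$, this holds if and only if $b$ lies in the stated subgroup.
\end{proof}

\begin{corollary}
Exceptional sequences of length $\ell$ are in bijection with $\braid{t}/\braid{t-\ell}$. In particular, exceptional objects up to shift are in bijection with $\braid{t}/\braid{t-1}$.
\end{corollary}

\begin{proof}
A braid fixes $(E^{t-\ell+1},\ldots,E^t)$ if and only if it preserves each $\langle E^j\rangle$ with $j>t-\ell$. It then also preserves their common right orthogonal $\cD_{[1,t-\ell]}$. Now apply Theorem~\ref{thm:sequences} and Proposition~\ref{prop:stabilisers}.
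\end{proof}

\section{Semiorthogonal decompositions} \label{sec:sod}

\noindent
A \emph{semiorthogonal decomposition} $\cD=\langle\cX_1,\ldots,\cX_m\rangle$ consists of non-zero triangulated subcategories which generate $\cD$ and satisfy $\Hom(\cX_j,\cX_i)=0$ for $i<j$. Every non-zero left or right admissible subcategory is a component of such a decomposition.

\begin{theorem} \label{thm:sod}
Every semiorthogonal decomposition of $\cD$ is of the form
\[ \cD=\langle b\cD_{J_1},\ldots,b\cD_{J_m}\rangle \]
for a unique composition $t=t_1+\cdots+t_m$ and a unique coset of $b\in\braid{t}$ modulo $\braid{t_1}\times\cdots\times\braid{t_m}$. In particular, every non-zero admissible subcategory is generated by an exceptional sequence and is equivalent to some $\Db(\cA_s)$.
\end{theorem}

So $\cD$ contains no phantoms, and all its non-refinable decompositions have length $t$. The difficulty is to find any exceptional object in a given component. We do this by following the projective-injective module $P$.

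\subsection{Projections of the projective-injective module}
Fix a decomposition $\cD=\langle\cX,\cY\rangle$. Every $M\in\cD$ sits in a triangle $M''\to M\to M'$ with $M'\in\cX$ and $M''\in\cY$. For $M=P$, we write this triangle as $Y\to P\to X$. From \eqref{eq:P} and $\Hom^\bullet(\cY,\cX)=0$, we get $\kk[x]$-linear isomorphisms
\begin{equation} \label{eq:XY}
\begin{aligned}
 \Hom^\bullet(X,N)&\cong H^\bullet(N_t) &&\text{for } N\in\cX, \\
 \Hom^\bullet(N,Y)&\cong H^\bullet(N_t)^* &&\text{for } N\in\cY .
\end{aligned}
\end{equation}

\begin{lemma} \label{lem:projections}
Let $V$ be $X$ or $Y$. Then there is an $a\geq0$ such that $V_t\cong\kk[x]/(x^a)$ and $\Hom^\bullet(V,V)\cong\kk[x]/(x^a)$, both in degree $0$. The latter is an isomorphism of $\kk[x]$-algebras. In particular, $V$ is zero or indecomposable.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\ldots$ be the sizes of the Jordan blocks of $V_t$. By \eqref{eq:jordan}, Proposition~\ref{prop:duality} and \eqref{eq:XY},
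\[ 2\sum_{j,k}\min(a_j,a_k)=\dim\Hom^\bullet_{\kk[x]}(V_t,V_t)\leq2\dim\Hom^\bullet(V,V)=2\sum_ja_j . \]
The terms with $j=k$ already give equality, so there is at most one block. By \eqref{eq:XY}, the $\kk[x]$-module $\Hom^\bullet(V,V)$ is $\kk[x]/(x^a)$, placed in a single degree. If $V\neq0$, it contains the identity, so this degree is $0$. The annihilator of the identity is the annihilator $(x^a)$ of the whole module. Hence $\kk[x]/(x^a)\to\End(V)$ is injective, and bijective by dimension.
\end{proof}

\begin{lemma} \label{lem:detect}
Let $M\in\cD$ be indecomposable with $M_t\not\cong0$.
\begin{enumerate}
\item If $\Hom^\bullet(Y,M)=0$, then $M\in\cX$.
\item If $\Hom^\bullet(M,X)=0$, then $M\in\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N\coloneqq M''\in\cY$. Since $\Hom^\bullet(Y,M')=0$, we have $\Hom^\bullet(Y,N)=0$. So \eqref{eq:XY} and Proposition~\ref{prop:duality} give
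\[ H^\bullet(N_t)^*\cong\Hom^\bullet(N,Y)\cong\Hom^\bullet_{\kk[x]}(N_t,Y_t) . \]
Write $Y_t\cong\kk[x]/(x^a)$. By Lemma~\ref{lem:projections}, $x^a$ acts as zero on $Y$, hence on $H^\bullet(N_t)$. Thus all Jordan blocks of $N_t$ have size at most $a$. By \eqref{eq:jordan}, the right-hand space has twice the dimension of the left-hand space. This forces $N_t\cong0$.

Now Corollary~\ref{cor:CY} yields $\Hom^1(M',N)\cong\Hom^1(N,M')^*=0$, so that $M\cong N\oplus M'$. As $M$ is indecomposable and $M_t\not\cong0$, we get $M\cong M'$.

(2) Put $N\coloneqq M'\in\cX$. Then $\Hom^\bullet(N,X)=0$, and therefore
\[ H^\bullet(N_t)\cong\Hom^\bullet(X,N)\cong\Hom^\bullet_{\kk[x]}(X_t,N_t) . \]
The same count shows $N_t\cong0$. The triangle splits as before, and $M\cong M''$.
\end{proof}

\subsection{Separating the two projections}

\begin{proof}[Proof of Theorem~\ref{thm:sod}]
First consider $\cD=\langle\cX,\cY\rangle$. If $Y=0$, then Lemma~\ref{lem:detect} puts all $E^i$ into $\cX$, contradicting $\cY\neq0$. So $Y\neq0$, and likewise $X\neq0$.

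Choose $h\geq t$ so large that $\Hom^{<0}(X[h],Y)=0$. We also have $\Hom^\bullet(Y,X)=0$, and neither object has negative self-extensions, by Lemma~\ref{lem:projections}. By Proposition~\ref{prop:shrinking}\,(1), $X[h]$ and $Y$ lie in a common heart $b\cH_n$.

Each complex $(bL^k_n)_t$ is $0$ or $\kk[n_k]$. The complexes $X[h]_t$ and $Y_t$ have non-zero cohomology in the degrees $-h$ and $0$. Hence $X[h]$ has a composition factor $bL^i_n$ with $n_i=h$, and $Y$ has a composition factor $bL^j_n$ with $n_j=0$. Since $n_i-n_j\geq t>j-i$, there is an $s$ with $i\leq s<j$ and $n_s-n_{s+1}\geq2$.

By Lemma~\ref{lem:hearts}, there is no $\Hom^1$ in either direction between the simples with index at most $s$ and those with index greater than $s$. So the composition factors of an indecomposable object of $b\cH_n$ all belong to one of these two sets. As $X$ and $Y$ are indecomposable and $s$ is final, we obtain
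\[ X\in b\cD_{[1,s]}, \qquad Y\in b\cD_{[s+1,t]} . \]
Therefore $\Hom^\bullet(Y,bE^k)=0$ for $k\leq s$, and $\Hom^\bullet(bE^k,X)=0$ for $k>s$. Lemma~\ref{lem:detect} now shows $b\cD_{[1,s]}\subseteq\cX$ and $b\cD_{[s+1,t]}\subseteq\cY$. Taking orthogonals gives the reverse inclusions.

For a decomposition with $m\geq2$ components, apply this to $\cX=\langle\cX_1,\ldots,\cX_{m-1}\rangle$ and $\cY=\cX_m$. Then $\cX\simeq\Db(\cA_s)$ by Lemma~\ref{lem:subcategory}. By induction on $m$, each $\cX_k$ is generated by an exceptional sequence. The concatenation of these sequences is full, hence of the form $b\nabla$. This proves existence. The number $t_k$ is the rank of $K_0(\cX_k)$, and the coset is unique by Proposition~\ref{prop:stabilisers}.
\end{proof}

\section{Stability conditions} \label{sec:stab}

\noindent
Let $\Stab(\cD)$ be the space of stability conditions \cite{Bridgeland}, and let $\IH$ be the set of non-zero complex numbers with argument in $(0,\pi]$. By Theorem~\ref{thm:hearts}, every heart has finite length and $t$ simples. So a stability condition $\sigma$ is just a heart together with a homomorphism $Z\colon K_0(\cD)\to\IC$ sending its simples into $\IH$; the Harder--Narasimhan and support properties are automatic. By Bridgeland's deformation theorem, $\sigma\mapsto(Z(\eps_1),\ldots,Z(\eps_t))$ is a local isomorphism of complex manifolds $\Stab(\cD)\to\IC^t$.

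For $\cH=b\cH_n$, define $\nu(\cH)\in\IZ^t$ by $\nu_j\coloneqq n_i$ whenever $b\eps_i=\eps_j$. By Lemma~\ref{lem:hearts}, $(-1)^{\nu_j}\eps_j$ is the class of a non-zero object of $\cH$. So if $\sigma$ has heart $\cH$, then $Z(\eps_j)$ has a unique logarithm $\zeta_j(\sigma)$ with imaginary part in $(-\nu_j\pi,(1-\nu_j)\pi]$. Let $\Conf(t)$ be the manifold of $t$-element subsets of $\IC$.

\begin{theorem} \label{thm:stab}
The map $\zeta\colon\Stab(\cD)\to\Conf(t)$, $\sigma\mapsto\{\zeta_1(\sigma),\ldots,\zeta_t(\sigma)\}$ is a holomorphic universal covering. Its deck transformations are given by the spherical twist action of $\braid{t}$.
\end{theorem}

\begin{proof}
Order $\IC$ totally by declaring $z>z'$ if $z-z'\in\IH$. Put $z_j\coloneqq(-1)^{n_j}Z(\eps_j)$. Then $Z$ sends the simples of $\cH_n$ into $\IH$ if and only if $z_p>\cdots>z_q>0$ for every block $[p,q]$. In particular, the $\zeta_j$ are distinct. Conversely, take any $t$-element subset of $\IC$. The horizontal strips containing its points determine $n$, and these inequalities determine the numbering within each strip. So $\zeta$ is a bijection from the stability conditions with heart in $\{\cH_n\mid n\in\Lev{t}\}$ to $\Conf(t)$. A braid only permutes the $\zeta_j$. By Theorem~\ref{thm:hearts}, $\braid{t}$ acts freely, and its orbits are exactly the fibres of $\zeta$.

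Next, a simple tilt does not increase any entry of $\nu$. This follows from Proposition~\ref{prop:simple-tilts}, because the braids occurring there permute indices within one block of the new level vector. If $\cH$ is a tilt of $\cG$, then $\cG[-1]$ is a tilt of $\cH$. So Proposition~\ref{prop:all-tilts} gives
\[ \nu_j(\cG)-1\leq\nu_j(\cH)\leq\nu_j(\cG) . \]
Let $\sigma$ have central charge $Z$ and slicing $\cP$. Put $\cG\coloneqq\cP(\frac12,\frac32]$ and $m_j\coloneqq\nu_j(\cG)$. If the slicing of $\sigma'$ has distance less than $\frac12$ from $\cP$, then the heart of $\sigma'$ is a tilt of $\cG$. Hence the imaginary part of $\zeta_j(\sigma')$ lies in $(-m_j\pi,(2-m_j)\pi]$, so near $\sigma$, the function $\zeta_j$ is given by one fixed branch of the logarithm. The class $(-1)^{m_j}\eps_j$ is represented by a non-zero object of $\cG$, so its central charge is not a positive real number. This says that $Z(\eps_j)$ avoids the cut of that branch. Thus $\zeta$ is a local isomorphism.

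A surjective local homeomorphism whose fibres are the orbits of a free group action is a Galois covering. Finally, the stability manifold of a silting-discrete algebra is contractible \cite{PSZ}. By Corollary~\ref{cor:silting}, the covering is universal.
\end{proof}

\appendix

\section{Twists, tilts and silting objects} \label{app}

\subsection{Spherical twists}
A $2$-spherical object $S\in\cD$ defines an autoequivalence $\TTT_S$, see \cite{ST}, with triangles
\[ \Hom^\bullet(S,M)\otimes S\to M\to\TTT_SM, \qquad
   \TTT_S^{-1}M\to M\to\Hom^\bullet(M,S)^*\otimes S . \]
They show that $\TTT_SS\cong S[-1]$, that $\TTT_{S[1]}M\cong\TTT_SM$, and that $\Phi\TTT_S\Phi^{-1}M\cong\TTT_{\Phi S}M$ for every autoequivalence $\Phi$.

\begin{theorem}[{\cite[Theorems~2.17, 2.18]{ST}}] \label{thm:ST}
Let $S_1,\ldots,S_{t-1}$ be $2$-spherical objects such that $\dim\Hom^\bullet(S_i,S_j)$ is $1$ for $|i-j|=1$ and $0$ for $|i-j|>1$. Then their twists satisfy the braid relations. If $b\in\braid{t}$ satisfies $bS_i\cong S_i$ for all $i$, then $b=1$.
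\end{theorem}

\subsection{Tilts} \label{app:tilts}
For a heart $\cH$, we denote the t-structure by $(\cD^{\leq0}_\cH,\cD^{\geq0}_\cH)$ and the cohomology functors by $H^i_\cH$. Given a torsion pair $(\cT,\cF)$ in $\cH$, the \emph{tilt} $\mu_\cT\cH$ is the heart of the bounded t-structure
\[ \big(\{M\in\cD^{\leq1}_\cH\mid H^1_\cH M\in\cT\},\ \{M\in\cD^{\geq0}_\cH\mid H^0_\cH M\in\cF\}\big) . \]
It has the torsion pair $(\cF,\cT[-1])$; see \cite{HRS}. The tilts of $\cH$ are exactly the hearts $\cG$ with $\cD^{\leq0}_\cH\subseteq\cD^{\leq0}_\cG\subseteq\cD^{\leq1}_\cH$; see \cite[\S2]{Woolf}. If $\cH$ has finite length, then every class $\cM\subseteq\cH$ \emph{generates} a torsion pair, with $\cF=\{N\in\cH\mid\Hom(\cM,N)=0\}$ and $\cM\subseteq\cT$.

\subsection{Semibricks and silting objects}
A \emph{semibrick} is a finite family of objects $M^i\in\cD$ with $\Hom^{<0}(M^i,M^j)=0$ and $\Hom(M^i,M^j)=\delta_{ij}\kk$. An object $Q$ is \emph{silting} if $\Hom^{>0}(Q,Q)=0$ and its summands generate $\cD$. One writes $Q\geq Q'$ if $\Hom^{>0}(Q,Q')=0$. The algebra is \emph{silting-discrete} if, for each silting $Q$ and each $h$, only finitely many basic silting objects $Q'$ satisfy $Q\geq Q'\geq Q[h]$.

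\begin{theorem}[{\cite{KY}}] \label{thm:KY}
Let $\cD$ be the bounded derived category of a finite-dimensional algebra of finite global dimension.
\begin{enumerate}
\item The extension closure of a semibrick generating $\cD$ is a heart of finite length. Its simples are the members of the semibrick.
\item Basic silting objects $Q=\bigoplus_iQ^i$ are in bijection with hearts of finite length. The simples $L^j$ of the heart of $Q$ satisfy $\Hom^\bullet(Q^i,L^j)=\delta_{ij}\kk$. The bijection commutes with shifts and turns the order on silting objects into inclusion of aisles.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S2]{AM}}] \label{thm:AM}
A finite-dimensional algebra is silting-discrete if, for each silting $Q$, only finitely many basic silting objects $Q'$ satisfy $Q\geq Q'\geq Q[1]$. In this case, every perfect complex $M$ with $\Hom^{>0}(M,M)=0$ is a summand of a silting object.
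\end{theorem}

\begin{thebibliography}{99}

\bibitem{AM} T.~Aihara, Y.~Mizuno: \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017), \arxiv{1509.07387}.

\bibitem{BDL} A.~Bapat, A.~Deopurkar, A.~Licata: \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math.\ Z.\ 303 (2023).

\bibitem{BP} A.~Bondal, A.~Polishchuk: \emph{Homological properties of associative algebras: the method of helices}, Russian Acad.\ Sci.\ Izv.\ Math.\ 42 (1994).

\bibitem{Bridgeland} T.~Bridgeland: \emph{Stability conditions on triangulated categories}, Ann.\ of Math.\ 166 (2007).

\bibitem{BPP} N.~Broomhead, D.~Pauksztello, D.~Ploog: \emph{Discrete derived categories II: the silting pairs CW complex and the stability manifold}, J.\ Lond.\ Math.\ Soc.\ 93 (2016).

\bibitem{BHRR} T.~Br\"ustle, L.~Hille, C.~M.~Ringel, G.~R\"ohrle: \emph{The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr.\ Represent.\ Theory 2 (1999).

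\bibitem{CHS} W.~Chang, F.~Haiden, S.~Schroll: \emph{Braid group actions on branched coverings and full exceptional sequences}, \arxiv{2301.04398}.

\bibitem{Geuenich} J.~Geuenich: \emph{Tilting modules for the Auslander algebra of $K[x]/(x^n)$}, \arxiv{1803.10707}.

\bibitem{HRS} D.~Happel, I.~Reiten, S.~Smal\o: \emph{Tilting in abelian categories and quasitilted algebras}, Mem.\ Amer.\ Math.\ Soc.\ 120 (1996), no.~575.

\bibitem{HW} W.~Hara, M.~Wemyss: \emph{Spherical objects in dimensions two and three}, \arxiv{2205.11552}.

\bibitem{HP} L.~Hille, D.~Ploog: \emph{Exceptional sequences and spherical modules for the Auslander algebra of $k[x]/(x^t)$}, Pacific J.\ Math.\ 302 (2019), \arxiv{1709.03618}.

\bibitem{HP-chains} L.~Hille, D.~Ploog: \emph{Tilting chains of negative curves on rational surfaces}, Nagoya Math.\ J.\ 235 (2019).

\bibitem{IOU} A.~Ishii, S.~Okawa, H.~Uehara: \emph{Exceptional collections on $\Sigma_2$}, \arxiv{2107.03051}.

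\bibitem{IU} A.~Ishii, H.~Uehara: \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J.\ Differential Geom.\ 71 (2005).

\bibitem{IZ} O.~Iyama, X.~Zhang: \emph{Classifying $\tau$-tilting modules over the Auslander algebra of $K[x]/(x^n)$}, J.\ Math.\ Soc.\ Japan 72 (2020).

\bibitem{Kaipel} M.~Kaipel: \emph{Exceptional versus $\tau$-exceptional sequences for the Auslander algebra of $K[x]/(x^t)$}, \arxiv{2602.13138}.

\bibitem{KY} S.~Koenig, D.~Yang: \emph{Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras}, Doc.\ Math.\ 19 (2014).

\bibitem{Krishna} A.~Krishna: \emph{All quiet on the exceptional locus}, \arxiv{2604.16277}.

\bibitem{PSZ} D.~Pauksztello, M.~Saor\'in, A.~Zvonareva: \emph{Contractibility of the stability manifold for silting-discrete algebras}, Forum Math.\ 30 (2018).

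\bibitem{Pirozhkov} D.~Pirozhkov: \emph{Admissible subcategories of del Pezzo surfaces}, \arxiv{2006.07643}.

\bibitem{Sauter} J.~Sauter: \emph{On the tilting complexes for the Auslander algebra of the truncated polynomial ring}, \arxiv{1907.04949}.

\bibitem{ST} P.~Seidel, R.~P.~Thomas: \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math.\ J.\ 108 (2001).

\bibitem{Thomas} R.~P.~Thomas: \emph{Stability conditions and the braid group}, \arxiv{math/0212214}.

\bibitem{Woolf} J.~Woolf: \emph{Stability conditions, torsion theories and tilting}, J.\ Lond.\ Math.\ Soc.\ 82 (2010).

\end{thebibliography}

\end{document}
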